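# Gaussian Channel Synthesis over Three-Node Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** One node of a three-node network observes an i.i.d. Gaussian sequence. The other two must produce actions that are jointly Gaussian with it, with a prescribed covariance, and independent of the transmissions. We determine the rate region for arbitrary links, interaction and covariance, provided that common randomness is unlimited and one of the two actions is scalar. In particular, this solves the broadcast coordination problem of Cuff, Permuter and Cover for such targets. A single scalar Gaussian auxiliary variable is optimal. For the broadcast network we also find the full tradeoff with the key rate, when the transmissions must look like independent noise. The dimension condition cannot be dropped: with two-dimensional actions at both nodes, Gaussian auxiliaries can be strictly suboptimal. The converse rests on a new Gaussian relative entropy inequality, which holds for all distributions as soon as it holds for shifts of the mean.

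## I. Introduction

Channel synthesis, or strong coordination, asks how much communication is needed for separated nodes to act as if they were sampling from a prescribed joint distribution. Two nodes are well understood [3], [4]. Satpathy and Cuff [1] solved the secure version of the problem on a cascade and proposed it as a first step toward general networks. Without secrecy, the cascade has been studied in [5], [6].

In the optimal scheme of [1] the messages are nested, so each node knows all the codewords used downstream. This structure is lost as soon as a network branches. The smallest such case is the *broadcast network*, in which the source has a separate link to each of two nodes. Their actions must be correctly correlated with each other, although neither node sees the other's message.

Cuff, Permuter and Cover [2, Theorem 7] gave a cut-set outer bound for this network, and an inner bound that coincides with the multiple description scheme of Zhang and Berger [7]. The bounds meet in special cases, such as Markov chains. To our knowledge the region has remained unknown even for three scalar Gaussian variables.

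Other broadcast models have been more tractable. Cuff [3] treats one message heard by all receivers. Cao, Ramakrishnan, Berta and Tomamichel [8] solve the case in which the receivers share randomness with the sender but not with each other. Managoli and Prabhakaran [9] give bounds for a combination of these two models.

The closest exact results in source coding are the Gray–Wyner region [10], Ozarow's Gaussian two-description region [11], and its vector extension by Wang and Viswanath [12]. None of them prescribes the joint law of the two separate reconstructions.

This paper solves the Gaussian broadcast problem, and every other three-node network with one source, when one action is scalar. The source and the other action may have any dimension. The coding scheme is essentially that of [2], [7]. The contribution is the converse.

Ozarow's converse introduces a noisy copy of the source that makes two descriptions conditionally independent. For many covariances no such copy exists. Section V-B supplies a reflection argument for the missing case. It uses Föllmer's drift in the manner of Lehec [13], and it can be read as an entropic use of Borell's reverse hypercontractivity [14]. The result is an inequality of Brascamp–Lieb type [15] in which the terms of the chain rule carry different weights.

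## II. Main Result

### A. Notation

Logarithms are natural. The target $Q$ is a centered Gaussian law for the vectors $T=(X,Y,Z)$. Its covariance is $\Sigma$, and we assume $\Sigma_X\succ0$. Subscripts on a covariance matrix select diagonal blocks. We write $Q^n$ for the product law, $\|\cdot\|_{TV}$ for total variation, and $X-Y-Z$ for a Markov chain.

### B. Problem-Specific Definitions

```
                  X^n
                   |
                 node 1
          R12   /      \   R13
               v        v
          node 2 <----> node 3
             |  R23, R32   |
            Y^n           Z^n
```

*Fig. 1. All three nodes share $K$. Links back to node 1 are also allowed.*

Node 1 observes $X^n\sim Q_X^n$. All nodes know a random variable $K$ that is independent of $X^n$. Except in Section III-A, $K$ is unrestricted, so private randomness may be absorbed into it.

**Definition 1.** A *code* of rates $R=(R_{ij})_{i\ne j}$ is a fixed finite schedule of messages. Each message is a function of what its sender knows at that time. The alphabet sizes of the messages from node $i$ to node $j$ have product at most $e^{nR_{ij}}$. At the end, node 2 outputs $Y^n$ and node 3 outputs $Z^n$. The transcript is denoted by $M$.

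**Definition 2.** The *secure synthesis region* $\mathcal C$ is the closure of the set of $R$ for which some sequence of codes satisfies
$$\|P_{T^nM}-P_MQ^n\|_{TV}\to0. \tag{1}$$
The *covariance region* $\mathcal C_{\rm cov}$ is defined in the same way, with (1) replaced by
$$\frac1n\sum_{t=1}^n\mathbb E\,T_tT_t^\top\to\Sigma. \tag{2}$$

### C. Main Result

For a random variable $W$ jointly distributed with $T$, put
$$\begin{aligned}
I_0&=I(X;W),& I_1&=I(X;W,Y),\\
I_2&=I(X;W,Z),& I_3&=I(X;W,Y,Z)+I(Y;Z|W).
\end{aligned} \tag{3}$$
The chain rule gives
$$I_0+I_3=I_1+I_2+I(Y;Z|X,W). \tag{4}$$

Let $\mathcal S(\Sigma)$ be the convex hull of the triples $(C_X,C_Y,C_Z)$ that satisfy
$$C_X\ge I_3,\qquad C_Y\ge I_1,\qquad C_Z\ge I_2,\qquad C_Y+C_Z\ge I_0+I_3 \tag{5}$$
for some *scalar* $W$ that is jointly Gaussian with $T$.

We normalize $W$ to have unit variance. The possible covariances of $(T,W)$ then form a compact set. Each $I_m$ is lower semicontinuous in this covariance, because mutual information is lower semicontinuous under weak convergence. (For $I(Y;Z|W)$, apply this to the residuals of $Y$ and $Z$ given $W$.) So the union of the sets (5) is a closed, upward closed subset of the nonnegative orthant. Its convex hull $\mathcal S(\Sigma)$ is therefore closed.

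**Theorem 1.** *Suppose that $Y$ or $Z$ is scalar. Then $\mathcal C=\mathcal C_{\rm cov}$, and $R$ belongs to this region if and only if*
$$(C_X,C_Y,C_Z):=(R_{12}+R_{13},\ R_{12}+R_{32},\ R_{13}+R_{23})\in\mathcal S(\Sigma). \tag{6}$$

Achievability is proved in Section IV and the converse in Section V.

### D. Remarks

In the broadcast network only $R_{12}$ and $R_{13}$ are nonzero. By (4), the region is the convex hull of the pairs satisfying
$$\begin{aligned}
R_{12}&\ge I(X;W,Y),\qquad R_{13}\ge I(X;W,Z),\\
R_{12}+R_{13}&\ge I(X;W,Y)+I(X;W,Z)+I(Y;Z|X,W).
\end{aligned}$$
Thus the inner bound of [2] is tight, with a scalar Gaussian auxiliary.

In the cascade only $R_{12}$ and $R_{23}$ are nonzero. The choice $W=\mathbb E[Y|Z]$, whose covariance has rank at most one, gives $R_{12}\ge I(X;Y,Z)$ and $R_{23}\ge I(X;Z)$. These are the rates of [1] when the key is abundant.

In every network covered by the theorem, feedback to the source is useless, and nodes 2 and 3 need only forward bits. Secure synthesis also costs no more communication than matching second moments. For these networks and targets, this gives the equality of strong and empirical coordination predicted by [2, Conjecture 1].

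### E. Example: An Action Independent of the Source

Let $X,Y,Z$ be scalars of unit variance with
$$\mathbb E XY=a,\qquad \mathbb E XZ=0,\qquad \mathbb E YZ=c,\qquad 0<a,c<1/\sqrt2 .$$
Use the broadcast network with the least possible rate on the first link, $R_{12}=I(X;Y)$. We show that the least rate on the second link is then
$$R_{13}=-\tfrac12\log(1-4a^2c^2). \tag{7}$$

For $a=c=\frac12$ this is $0.144$ nats. The cut-set bound requires only $I(X;Z|Y)=0.059$. Taking $W$ constant, or $W=Y$, requires $0.203$.

Define the *reflected source* $\tilde X=2aY-X$. Its correlation with $Z$ is $b=2ac$, so the right side of (7) is $I(\tilde X;Z)$.

Every $W$ used in the convex hull must have $I_1=I(X;Y)$. This means that $X-aY$ is independent of $(W,Y)$, so $(\tilde X,W)$ and $(X,W)$ have the same law. The rate required on the second link is therefore
$$I_0+I_3-I_1=I(\tilde X;W)+I(\tilde X,Y;Z|W)\ge I(\tilde X;Z).$$

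For equality, let $W$ have covariances $\sqrt\omega\,(1,1/a,1/b)$ with $(\tilde X,Y,Z)$, where
$$\omega=\frac{2a^2c^2(1-2a^2)}{1-a^2-2a^2c^2}.$$
One checks that $0<\omega\le\min(a^2,b^2)$ and $(abc-\omega)(1-\omega)=(a^2-\omega)(b^2-\omega)$. Hence this covariance is valid, and it gives the chains $\tilde X-Y-W$, $\tilde X-Z-W$ and $Y-(\tilde X,W)-Z$. These imply (7).

## III. Variations on Gaussian Channel Synthesis

### A. Limited Key

Consider the broadcast network with messages $M_2$ and $M_3$. Let $K$ be uniform on a set of size at most $e^{nR_0}$, and give each node independent private randomness. We require the transmissions to look like independent noise:
$$\|P_{T^nM_2M_3}-\mathrm{Unif}\cdot Q^n\|_{TV}\to0. \tag{8}$$
This is stronger than (1), which allows $M_2$ and $M_3$ to be dependent.

Call a jointly Gaussian pair $(\hat Y,\hat Z)$ *admissible* if $Y-\hat Y$, $Z-\hat Z$ and $(X,\hat Y,\hat Z)$ are mutually independent.

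**Theorem 2.** *Let $\Sigma\succ0$, and let $Y$ or $Z$ be scalar. The closure of the set of $(R_0,R_{12},R_{13})$ achievable under (8) is the closed convex hull of the triples satisfying*
$$\begin{aligned}
R_{12}&\ge\hat I_1,\qquad R_{13}\ge\hat I_2,\qquad R_{12}+R_{13}\ge\hat I_0+\hat I_3,\\
R_0&\ge\hat I_0+\hat I_3+I(Y,Z;\hat Y,\hat Z|X).
\end{aligned} \tag{9}$$
*Here $(\hat Y,\hat Z)$ is admissible, $W$ is a scalar jointly Gaussian with $(X,\hat Y,\hat Z)$, and $\hat I_m$ is (3) evaluated for $(X,\hat Y,\hat Z,W)$.*

### B. Two Vector Actions

The dimension condition in Theorem 1 cannot be removed.

**Theorem 3.** *There is a Gaussian target with $X,Y,Z\in\mathbb R^2$ whose least sum rate in the broadcast network is strictly smaller than the infimum of $I_0+I_3$ over jointly Gaussian $W$ of all dimensions.*

Theorems 2 and 3 are proved in the appendix.

## IV. Achievability Proof of Theorem 1

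In this section $W$ may be any random variable with $I_3<\infty$. No Gaussian or dimension assumption is used.

### A. Soft-Covering

The quantity $I_3$ is the relative entropy of $Q_{XWYZ}$ with respect to $Q_XQ_WQ_{Y|W}Q_{Z|W}$. Let $\lambda_3$ be the density of the first law with respect to the second, for $n$ copies. Let $\lambda_0,\lambda_1,\lambda_2$ be the corresponding densities for the marginals on $(X,W)$, $(X,W,Y)$ and $(X,W,Z)$.

Draw codewords $W^n(i)$ independently from $Q_W^n$. Given $W^n(i)$, draw $Y^n(i,j)$ from $Q_{Y|W}^n$ and $Z^n(i,k)$ from $Q_{Z|W}^n$, all independently. The indices $i,j,k$ have rates $r_0,r_1,r_2$. Let $g$ be the average over $(i,j,k)$ of
$$L_{ijk}=\lambda_3\big(X^n,W^n(i),Y^n(i,j),Z^n(i,k)\big),$$
where $X^n$ is independent of the codebook. The following is the usual soft-covering computation [3], with two satellite codebooks.

**Lemma 1.** *If $r_0>I_0$, $r_0+r_1>I_1$, $r_0+r_2>I_2$ and $r_0+r_1+r_2>I_3$, then $\mathbb E|g-1|\to0$.*

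*Proof.* Let $L'_{ijk}$ equal $L_{ijk}$ when $\lambda_m\le e^{n(I_m+\delta)}$ for all four $m$, and zero otherwise. Let $g'$ be its average. We have $\mathbb E[g|X^n]=1$, and $\mathbb E(g-g')\to0$ by the law of large numbers under $Q^n$.

Given $X^n$, terms with different $i$ are independent. Two terms with the same $i$ share exactly the indices $i$, $(i,j)$, $(i,k)$ or $(i,j,k)$. Averaging the second term over its unshared codewords gives at most $\lambda_0,\lambda_1,\lambda_2$ or $\lambda_3$, respectively. The truncation of the first term bounds this density. Hence
$$\mathbb E\,\mathrm{Var}(g'|X^n)\le e^{n\delta}\big(e^{n(I_0-r_0)}+e^{n(I_1-r_0-r_1)}+e^{n(I_2-r_0-r_2)}+e^{n(I_3-r_0-r_1-r_2)}\big).$$
This tends to zero for small $\delta$. Finally,
$$\mathbb E|g-1|\le\big(\mathbb E\,\mathrm{Var}(g'|X^n)\big)^{1/2}+2\,\mathbb E(g-g').\qquad\blacksquare$$

### B. Construction and Total Variation Analysis

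The codebook is part of $K$. Node 1 selects $(i,j,k)$ with probability proportional to $L_{ijk}$, choosing arbitrarily if $g=0$. The actions are $Y^n(i,j)$ and $Z^n(i,k)$.

Compare this with the idealized law that gives $(i,j,k)$ the weight $L_{ijk}$ divided by the number of triples. Under that law, the source and the selected codewords have distribution exactly $Q^n$. The two laws are at total variation distance $\frac12\mathbb E|g-1|$, which vanishes by Lemma 1.

### C. Routing and Secrecy

Suppose (5) holds. By (4) there are $x\in[I_1,C_Y]$ and $y\in[I_2,C_Z]$ with $x+y=I_0+I_3$. The rates $(r_0,r_1,r_2)=(I_0,\,x-I_0,\,y-I_0)$ satisfy
$$r_0+r_1\le C_Y,\qquad r_0+r_2\le C_Z,\qquad r_0+r_1+r_2\le C_X. \tag{10}$$
They meet the conditions of Lemma 1 after an arbitrarily small increase. Time sharing extends (10) to every point of $\mathcal S(\Sigma)$.

Write the indices as one bit string, in the order $j,i,k$. Send its first $nR_{12}$ nats to node 2 and its last $nR_{13}$ nats to node 3. By (6) and (10), these two pieces cover the string. Node 2 lacks at most $nR_{32}$ nats of $(j,i)$, and node 3 forwards them. Likewise, node 2 forwards the missing part of $(i,k)$.

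Encrypt every transmission with a fresh one-time pad from $K$. The transcript is then independent of $T^n$, and (1) follows.

## V. Converse Proof of Theorem 1

### A. Relative Entropy Tools

Let $H$ be a finite-dimensional Euclidean space, and let $(\xi_1,\dots,\xi_n)\in H^n$ have an arbitrary law. For a subspace $E$ with orthogonal projection $\Pi_E$, we also write $E$ for the random vector $(\Pi_E\xi_1,\dots,\Pi_E\xi_n)$. Let $D(E)$ be its relative entropy with respect to the standard Gaussian law on $E^n$.

Put $D(N|E)=D(N+E)-D(E)$. Vectors inside $D$ stand for their span. We assume $D(H)<\infty$. Data processing and convexity give two rules, which we use throughout:

- If $E\subset E'$, then $D(E)\le D(E')$.
- If $E\subset E'$ and $N\perp E'$, then $D(N|E)\le D(N|E')$.

We also use Föllmer's representation of relative entropy [13, Proposition 1, Theorem 2 and Section 2.5]. If $B_t$ is a standard Brownian motion and $u_t$ is adapted, then
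$$D\Big(\mathrm{Law}\big(B_1+\textstyle\int_0^1u_t\,dt\big)\,\Big\|\,\mathcal N(0,I)\Big)\le\frac12\,\mathbb E\int_0^1|u_t|^2dt. \tag{11}$$
Moreover, let $\nu$ have finite relative entropy. Brownian motion conditioned to have law $\nu$ at time 1 can be written as $B_t+\int_0^tu_s\,ds$ with equality in (11).

**Lemma 2.** *Let $E\perp N$ be subspaces of $H$. Let $v\mapsto v'$ be an isometry from $N$ onto a new space $N'\perp H$, and put $N_s=\{v+sv':v\in N\}$. For each $c\in\mathbb R$, the law extends to $(H\oplus N')^n$ so that $N'-(E,N)-H$ and*
$$D(N'|E\oplus N)\le c^2D(N|E),\qquad D(N_s|E)\le\frac{(1+cs)^2}{1+s^2}\,D(N|E)\quad\text{for all }s. \tag{12}$$

*Proof.* Using independent randomness, draw a Brownian bridge from $0$ to the random vector $N$. Conditionally on $E$, this is the conditioned Brownian motion described above. Hence
$$N=B_1+\int_0^1u_t\,dt,\qquad \frac12\,\mathbb E\int_0^1|u_t|^2dt=D(N|E).$$
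The drift is the logarithmic gradient of the heat extension of the density of $N$ given $E$, taken relative to the standard Gaussian law. It is therefore measurable in $E$.

Set $N'=B'_1+c\int_0^1u_t\,dt$, where $B'$ is an independent Brownian motion. The Markov chain holds by construction. Apply (11), conditionally on $E$, to $(N,N')$ and to $(N+sN')/\sqrt{1+s^2}$. This gives the two bounds. $\blacksquare$

### B. The Reflection Bound

**Lemma 3.** *Let $\mu\ge1$, and let $A\subset H$ be a subspace. Suppose that $b=\ell+\delta$, where $\delta\perp A$ and $|\ell|^2+|\delta|^2/\mu\le|b|^2$. Then*
$$D(b)\le D(\ell)+\mu D(H|A).$$

*Proof.* If $r\perp\delta$ and $A\perp\delta$, the two rules give
$$D(\delta|r)\le D(\delta|\delta^\perp)\le D(H|A). \tag{13}$$

*Case 1: $\langle\ell,\delta\rangle\ge0$.* This is the analogue of Ozarow's added noise. Adjoin a unit direction $e\perp H$ that carries independent standard Gaussian noise. With $s^2=\langle\ell,\delta\rangle$, the vectors $\ell+se$ and $\delta-se$ are orthogonal and sum to $b$. By (13) in the enlarged space,
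$$D(b)\le D(\ell+se)+D(\delta-se\,|\,\ell+se)\le D(\ell)+D(H|A).$$

*Case 2: $\langle\ell,\delta\rangle<0$.* Scale so that $|\delta|=1$. Put $\kappa=-\langle\ell,\delta\rangle$ and $r=\ell+\kappa\delta$. Then
$$r\perp\delta,\qquad \ell=r-\kappa\delta,\qquad b=r+(1-\kappa)\delta,\qquad 1-2\kappa=|b|^2-|\ell|^2\ge1/\mu .$$

Let $s^2=(1-2\kappa)/\kappa$. Apply Lemma 2 with $E=\mathrm{span}(r)$, $N=\mathrm{span}(\delta)$ and $c=-1/s$. Put $g=\delta+s\delta'$ and $f=s\delta-\delta'$, so that $r,g,f$ are mutually orthogonal.

By (12), $D(g|r)=0$. So the component along $g$ is exactly Gaussian and independent of the component along $r$. Changing its sign preserves their joint law, and hence
$$D(r+\kappa g)=D(r-\kappa g).$$

Now $b=(r+\kappa g)+\kappa sf$ and $r-\kappa g=\ell-\kappa s\delta'$. Therefore
$$D(b)\le D(r+\kappa g)+D(f|r,g),\qquad D(r-\kappa g)\le D(\ell)+D(\delta'|r,\delta).$$
By (12), $D(\delta'|r,\delta)\le s^{-2}D(\delta|r)$. Also $D(f|r,g)=D(\delta,\delta'|r)\le(1+s^{-2})D(\delta|r)$. Altogether,
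$$D(b)\le D(\ell)+(1+2s^{-2})D(\delta|r).$$
Since $1+2s^{-2}=1/(1-2\kappa)\le\mu$, the claim follows from (13). $\blacksquare$

### C. A Weighted Chain Rule Inequality

**Lemma 4.** *Let $\mu\ge1$, and let $O,A,B$ be subspaces with $\min(\dim A,\dim B)\le1$. If $\Pi_B\preceq\Pi_O+\mu\Pi_{A^\perp}$, then*
$$D(B)\le D(O)+\mu D(H|A).$$

*Proof.* We first record a linear-algebra fact. Let $b$ be a unit vector with $bb^\top\preceq G=\sum_iq_i\Pi_{E_i}$, where all $q_i>0$. Then $b\perp\ker G$, so $b=Gh$ for some $h$. Also $\langle h,b\rangle^2\le\langle h,Gh\rangle=\langle h,b\rangle$. Setting $b_i=q_i\Pi_{E_i}h$ gives
$$b=\sum_ib_i,\qquad b_i\in E_i,\qquad \sum_i|b_i|^2/q_i=\langle h,Gh\rangle\le1. \tag{14}$$

If $\dim B=1$, the claim follows from (14) and Lemma 3. If $B\perp A$, then $D(B)\le D(B|A)\le D(H|A)$. If $\mu=1$, both the hypothesis and the claim are symmetric in $A$ and $B$, so the previous cases apply.

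It remains to treat $\dim A=1$, $\mu>1$ and $B\not\perp A$. Let $B_0=B\cap A^\perp$, and write $B=\mathrm{span}(b)\oplus B_0$ with $b$ a unit vector orthogonal to $B_0$. The space $E=B_0^\perp$ contains $A$ and $b$. The hypothesis becomes
$$bb^\top\preceq\Pi_O+\mu\,\Pi_{E\cap A^\perp}+(\mu-1)\Pi_{B_0}.$$
By (14), $b=\ell+\delta_1+\delta_2$, with terms in these three subspaces and
$$|\ell|^2+|\delta_1|^2/\mu+|\delta_2|^2/(\mu-1)\le1.$$

Let $s^2=1/(\mu^2-1)$ and $c=-(\mu-1)s$. Direct calculation gives
$$s^2+\frac{1+s^2}{\mu}=\frac1{\mu-1},\qquad c^2+\mu\,\frac{(1+cs)^2}{1+s^2}=\mu-1. \tag{15}$$
Apply Lemma 2 to $E$ and $N=\mathrm{span}(\delta_2)$ with this $c$. By the first identity in (15), the decomposition
$$b=(\ell-s\delta_2')+(\delta_1+\delta_2+s\delta_2')$$
satisfies the hypothesis of Lemma 3 in the space $E\oplus N_s$. Since $\ell\in E\oplus N$, we obtain
$$\begin{aligned}
D(b)&\le D(\ell-s\delta_2')+\mu D(E|A)+\mu D(N_s|E)\\
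&\le D(\ell)+D(N'|E\oplus N)+\mu D(E|A)+\mu D(N_s|E)\\
&\le D(O)+\mu D(E|A)+(\mu-1)D(B_0|E).
\end{aligned}$$
The last step uses (12), the second identity in (15), and $N\subset B_0$. Adding $D(B_0|b)\le D(B_0|E)$ proves the claim. $\blacksquare$

**Theorem 4.** *Let $\alpha\ge\beta>0$. Let $H=H_1\oplus\dots\oplus H_m$ be an orthogonal decomposition with weights $w_j\in[\beta,\alpha+\beta]$. Let $A,B$ be subspaces such that $\min(\dim A,\dim B)\le1$ and $A\subset\bigoplus_{j:\,w_j\ge\alpha}H_j$. If*
$$\alpha\Pi_A+\beta\Pi_B\preceq\sum_jw_j\Pi_{H_j}, \tag{16}$$
*then, for every $n$ and every law on $H^n$ with $D(H)<\infty$,*
$$\alpha D(A)+\beta D(B)\le\sum_jw_j\,D(H_j|H_1\oplus\dots\oplus H_{j-1}). \tag{17}$$

Condition (16) is also necessary, because it is (17) for translates of the standard Gaussian.

*Proof. Step 1: reduce to the weights $\alpha+\beta$, $\alpha$ and $\beta$.* Suppose that $N=H_j$ has a weight $w$ strictly between two consecutive values $w''<w'$ of this list. Let $E$ be the sum of the earlier blocks. Choose $s$ so that
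$$\frac{1+s^2}{w}=\frac1{w'}+\frac{s^2}{w''}.$$
Minimizing a quadratic gives
$$\min_c\Big[w''(1+c^2)+(w'-w'')\frac{(1+cs)^2}{1+s^2}\Big]=w. \tag{18}$$

Apply Lemma 2 with the minimizing $c$. Replace $N$ by two blocks: first $N_s$, with weight $w'$, and then its orthogonal complement in $N\oplus N'$, with weight $w''$. By (12) and (18), their contribution to the right side of (17) is
$$w''D(N\oplus N'|E)+(w'-w'')D(N_s|E)\le wD(N|E).$$
The later terms are unchanged, by the Markov chain in Lemma 2.

Applied to each coordinate, (18) also shows that the new quadratic form is at least $w|v|^2$ at any vector whose component in $N$ is $v$. So (16) persists. The condition on $A$ persists too, because $w>\alpha$ implies $w''\ge\alpha$. Repeat this for every block.

*Step 2: sort the blocks.* Suppose that adjacent blocks $N_1,N_2$ have weights $w<w'$, and let $E$ be the sum of the blocks before them. Exchanging the two lowers the right side of (17) by
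$$(w'-w)\big[D(N_2|E\oplus N_1)-D(N_2|E)\big]\ge0.$$
So we may sort the weights in decreasing order and merge equal ones.

Divide by $\beta$ and put $\mu=\alpha/\beta$. There are now three blocks $O,H_2,H_3$, with weights $\mu+1,\mu,1$, and $A\subset E:=O\oplus H_2$. If $\mu=1$, take $H_3=0$. We must show that
$$D(B)\le D(O)+\mu D(E|A)+D(H_3|E). \tag{19}$$

*Step 3: remove the last block.* Let $\bar B=\Pi_EB$. Then
$$D(B)\le D(\bar B\oplus H_3)\le D(\bar B)+D(H_3|E).$$
Given $h\in E$, choose $v\in H_3$ so that $b=\Pi_{\bar B}h+v$ lies in $B$. Since $\langle h+v,b\rangle=|b|^2$, we have
$$|\Pi_B(h+v)|^2\ge|b|^2=|\Pi_{\bar B}h|^2+|v|^2.$$
Evaluating (16) at $h+v$ now gives
$$|\Pi_{\bar B}h|^2\le|\Pi_Oh|^2+\mu\big(|h|^2-|\Pi_Ah|^2\big).$$
Lemma 4, applied to $\bar B$ within $E$, yields (19). $\blacksquare$

### D. Approximate Rate Region

We first check that $\mathcal C\subset\mathcal C_{\rm cov}$. Let $\epsilon_n$ be the distance in (1). Couple the code with
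$$S=(X^n,\tilde Y^n,\tilde Z^n)\sim Q^n,\qquad \mathbb P(S\ne T^n)\le\epsilon_n. \tag{20}$$
The source can be kept unchanged because its law is exact.

Clip each output coordinate at $\pm L_n$, where $L_n\to\infty$ and $L_n^2\epsilon_n\to0$. The clipped outputs differ from $(\tilde Y_t,\tilde Z_t)$ by $o(1)$ in mean square, uniformly in $t$. So they satisfy (2).

Now take any codes satisfying (2). Let $M_2$ and $M_3$ collect the messages from node 1 to nodes 2 and 3. Let $F$ collect the messages between nodes 2 and 3, and put $U=(K,F)$. Then $Y^n$ is a function of $(U,M_2)$, and $Z^n$ is a function of $(U,M_3)$. Also, $F$ is a function of $(K,M_2,M_3)$.

Each message in $F$ is a function of $K$, the earlier messages in $F$, and just one of $M_2,M_3$. Conditioning on these messages one at a time gives
$$I(M_2;M_3|K,F)\le I(M_2;M_3|K).$$

Let $nJ_m$ denote (3) evaluated for $(X^n,Y^n,Z^n)$, with $U$ in place of $W$. Recall that $K$ is independent of $X^n$. Given $K$, the incoming messages of node 2 or node 3 determine its outgoing ones. Therefore
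$$\begin{aligned}
nJ_1&\le H(F,M_2|K)\le nC_Y,\\
nJ_2&\le H(F,M_3|K)\le nC_Z,\\
nJ_3&\le H(M_2,M_3|K)+I(M_2;M_3|K)\le nC_X,\\
n(J_0+J_3)&\le H(F|K)+H(F,M_2,M_3|K)+I(M_2;M_3|K,F)\\
&=H(F,M_2|K)+H(F,M_3|K)\le n(C_Y+C_Z).
\end{aligned}$$
The next lemma completes the converse.

### E. Reduction to a Scalar Gaussian Auxiliary

**Lemma 5.** *Let $Y$ or $Z$ be scalar. Along a sequence of $n$, let $(U,T^n)$ satisfy $X^n\sim Q_X^n$ and (2). Suppose that $C=(C_X,C_Y,C_Z)$ satisfies (5) with $J_m$ in place of $I_m$, up to $o(1)$. Then $C\in\mathcal S(\Sigma)$.*

*Proof.* The set $\mathcal S(\Sigma)$ is closed, convex and upward closed. So it suffices to find, for each strictly positive $\mu=(\mu_X,\mu_Y,\mu_Z)$, a point of $\mathcal S(\Sigma)$ whose weighted sum is at most $\mu\cdot C$. By symmetry, assume $\mu_Y\ge\mu_Z$.

By (4), the point $(I_3,\,I_1,\,I_0+I_3-I_1)$ satisfies (5). Its weighted sum is
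$$\Phi(W)=\mu_XI_3+\mu_Z(I_0+I_3)+(\mu_Y-\mu_Z)I_1 .$$
Let $\Phi_n$ be the same expression in the $J_m$. By hypothesis, $\Phi_n\le\mu\cdot C+o(1)$.

*Step 1: regularize.* Add independent Gaussian noise of variance $1/n$ to every coordinate of $Y^n$ and $Z^n$. This increases no $J_m$. The average second moment matrix $\Sigma_n$ is now positive definite and still tends to $\Sigma$. Because $J_0<\infty$, the differential entropies of all blocks of $T^n$ given $U$ are finite.

Fix $n$, and put
$$\alpha=\mu_X+\mu_Y,\qquad\beta=\mu_X+\mu_Z,\qquad\gamma=\alpha+\mu_Z .$$
For $0<\epsilon\le\mu_X$, expanding the mutual informations gives
$$\Phi(W)-\epsilon h(T|W)=\gamma h(X)-\sum_Ga_G\,h(G|W). \tag{21}$$
The sum runs over five blocks $G$, with coefficients
$$a_X=\gamma-\alpha,\quad a_{XY}=\alpha-\beta,\quad a_T=\beta+\epsilon,\quad a_Y=-\alpha,\quad a_Z=-\beta .$$
The same identity holds for $\Phi_n$, with the entropies $\frac1nh(G^n|U)$.

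*Step 2: optimize over Gaussian auxiliaries.* Take $T\sim\mathcal N(0,\Sigma_n)$, and minimize (21) over jointly Gaussian vectors $W$. This amounts to choosing $\Lambda=\mathrm{Cov}(T|W)$ with $0\prec\Lambda\preceq\Sigma_n$. Since $\Phi\ge0$, the objective tends to infinity as $\det\Lambda\to0$. Hence a minimizer $\Lambda$ exists.

The gradient at $\Lambda$ is $-\frac12\Gamma$, where
$$\Gamma=\sum_Ga_G[\Lambda_G^{-1}]$$
and the brackets denote padding with zeros. Optimality gives $\mathrm{tr}\,\Gamma(\Lambda'-\Lambda)\le0$ for all $\Lambda'\preceq\Sigma_n$. Taking $\Lambda'=\Lambda-vv^\top$, and then $\Lambda'=\Sigma_n$, we obtain
$$\Gamma\succeq0,\qquad\Gamma(\Sigma_n-\Lambda)=0. \tag{22}$$

The matrix $\Pi_G=\Lambda^{1/2}[\Lambda_G^{-1}]\Lambda^{1/2}$ is an orthogonal projection. Let $H_1,H_2,H_3,A,B$ be the ranges of
$$\Pi_X,\qquad \Pi_{XY}-\Pi_X,\qquad I-\Pi_{XY},\qquad \Pi_Y,\qquad \Pi_Z .$$
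With $(w_1,w_2,w_3)=(\gamma+\epsilon,\alpha+\epsilon,\beta+\epsilon)$, we have
$$\Lambda^{1/2}\Gamma\Lambda^{1/2}=\sum_jw_j\Pi_{H_j}-\alpha\Pi_A-\beta\Pi_B .$$
These weights lie in $[\beta,\alpha+\beta]$, and $A\subset H_1\oplus H_2$. By (22), all hypotheses of Theorem 4 hold.

Both $\sum_jw_j\Pi_{H_j}-\alpha\Pi_A$ and $\sum_jw_j\Pi_{H_j}-\beta\Pi_B$ dominate $\epsilon I$. One of $\Pi_A,\Pi_B$ has rank one, so $\dim\ker\Gamma\le1$. By (22), $\Sigma_n-\Lambda$ has rank at most one. Thus the minimizing $W$ can be taken to be scalar.

*Step 3: compare with the code.* Apply Theorem 4 to the conditional law of $\xi_t=\Lambda^{-1/2}T_t$, $1\le t\le n$, given $U$, and average over $U$. The averaged relative entropy of the block $G$, divided by $n$, is
$$h(G|W)-\tfrac1nh(G^n|U)+\tfrac12\,\mathrm{tr}\big([\Lambda_G^{-1}](\Sigma_n-\Lambda)\big).$$
Theorem 4 says that the sum of these quantities with coefficients $a_G$ is nonnegative. The trace terms sum to zero by (22). By (21),
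$$\Phi_n-\tfrac\epsilon nh(T^n|U)\ \ge\ \Phi(W)-\epsilon h(T|W)\ \ge\ \Phi(W)-\tfrac\epsilon2\log\det(2\pi e\Sigma_n).$$

*Step 4: pass to the limit.* For each $n$, a sufficiently small $\epsilon$ gives a scalar Gaussian $W_n$ for the target $\Sigma_n$ with $\Phi(W_n)\le\Phi_n+1/n$. Normalize $W_n$ to unit variance, and pass to a subsequence along which its joint covariance with $T$ converges. The limit is a scalar Gaussian $W$ for the target $\Sigma$. By lower semicontinuity, $\Phi(W)\le\mu\cdot C$. $\blacksquare$

## VI. Summary

We have found the secure synthesis region of every three-node network with one Gaussian source and jointly Gaussian actions, when one action is scalar and the key is unlimited. This includes the broadcast network, where the messages are not nested and the cut-set bound is loose. For that network we also determined the key rate under criterion (8).

The paper does not settle general finite-alphabet targets, or the key rate under the weaker criterion (1). It also leaves open the region for two vector actions. Theorem 3 shows that a solution of that case must go beyond jointly Gaussian auxiliaries.

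## Appendix

### 1) Proof of Theorem 2 (Limited Key)

*Achievability.* Suppose (9) holds. Choose $x\in[\hat I_1,R_{12}]$ and $y\in[\hat I_2,R_{13}]$ with $x+y=\hat I_0+\hat I_3$. Section IV gives a code for $(X,\hat Y,\hat Z)$ with link rates arbitrarily close to $x$ and $y$.

Draw $e^{nr}$ independent copies of all the randomness used by that code, where $r>I(Y,Z;\hat Y,\hat Z|X)$. Part of the key selects one copy. Nodes 2 and 3 run the selected code, and then add private noises distributed as $Y-\hat Y$ and $Z-\hat Z$.

Given $X^n$, the outputs $(\hat Y^n,\hat Z^n)$ of the different copies are i.i.d. Replace them by exact samples from $Q^n_{\hat Y\hat Z|X}$. By coupling, this changes the expected total variation by $o(1)$.

For exact samples, the one-layer case of the computation in Lemma 1 applies conditionally on $X^n$. Since $r>I(Y,Z;\hat Y,\hat Z|X)$, it shows that the law of $T^n$ is within $o(1)$ of $Q^n$ on average. Fix a good realization of the copies.

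Finally, encrypt the two messages with independent one-time pads. This gives (8), with a total key rate arbitrarily close to $x+y+r$.

*Converse.* Use the coupling (20), and let $Y_t^\circ,Z_t^\circ$ be the clipped outputs of Section V-D. Define
$$\hat Y_t=\mathbb E[Y_t^\circ|K,M_2],\qquad\hat Z_t=\mathbb E[Z_t^\circ|K,M_3].$$
Given $(K,M_2)$, the output $Y^n$ is independent of $(X^n,M_3,Z^n)$. Hence $Y_t^\circ-\hat Y_t$ is orthogonal to $X_t,Z_t^\circ,\hat Y_t,\hat Z_t$. The symmetric statement holds for $Z_t^\circ-\hat Z_t$.

Along a subsequence, the average second moments of $(X_t,Y_t^\circ,Z_t^\circ,\hat Y_t,\hat Z_t)$ converge. By the orthogonality relations, the Gaussian law with the limiting covariance defines an admissible pair $(\hat Y,\hat Z)$.

Define $J_m$ for $(X^n,\hat Y^n,\hat Z^n)$ with $U=K$, and write $M=(M_2,M_3)$. Then $J_0=0$, $J_1\le R_{12}$, $J_2\le R_{13}$, and
$$nJ_3\le I(X^n;K,M)+I(M_2;M_3|K)\le n(R_{12}+R_{13}).$$

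Let $\mathcal M$ be the alphabet of $M$. By (8) and (20), the law of $M$ given $S$ is on average within $2\epsilon_n$ of uniform. Continuity of entropy gives $H(M|S)\ge\log|\mathcal M|-o(n)$. Also, $H(M|K)\le\log|\mathcal M|-I(M_2;M_3|K)$. Therefore
$$\begin{aligned}
nR_0\ge I(K;S,M)&=H(M|S)-H(M|K)+I(S;K,M)\\
&\ge I(M_2;M_3|K)+I(S;K,M)-o(n)\\
&\ge nJ_3+I(\tilde Y^n,\tilde Z^n;\hat Y^n,\hat Z^n|X^n)-o(n)\\
&\ge nJ_3+nI(Y,Z;\hat Y,\hat Z|X)-o(n).
\end{aligned}$$
The last step applies the Gaussian maximum entropy bound to $(\tilde Y^n-\hat Y^n,\tilde Z^n-\hat Z^n)$.

Pass to a further subsequence on which $J_m\to j_m$. By (4), there are $x\in[j_1,R_{12}]$ and $y\in[j_2,R_{13}]$ with $x+y=j_3$. Lemma 5, applied to the target $(X,\hat Y,\hat Z)$, places $(j_3,x,y)$ in the corresponding set $\mathcal S$.

Thus $(x,y)$ is an average of pairs $(x',y')$, each of which satisfies the first line of (9) for some scalar Gaussian $W$. Assign to each pair the key rate $x'+y'+I(Y,Z;\hat Y,\hat Z|X)$. The resulting triples satisfy (9), and their average is coordinatewise at most $(R_0,R_{12},R_{13})$. $\blacksquare$

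### 2) Proof of Theorem 3 (Two Vector Actions)

Let $\rho=1/10$, and let $\Omega$ be the rotation of $\mathbb R^2$ by $\theta=\pi/3$. Let $Y$ and $Z$ have identity covariance, with $\mathbb E\,ZY^\top=\rho\Omega$. Put $X=(Y+Z)/2+N$, where $N$ is independent of $(Y,Z)$ and has covariance $\frac{19}{40}I$. Then $X$ also has identity covariance.

For every $W$, we have $I_0+I_3=I(X;Y,Z)+I(Y;Z)+\Theta(W)$, where
$$\begin{aligned}
\Theta(W)&=I(W;X)+I(W;X|Y,Z)+I(Y;Z|W)-I(Y;Z)\\
&=I(W;X)+I(W;T)-I(W;Y)-I(W;Z).
\end{aligned}$$
Section IV applies to arbitrary $W$. So it suffices to show that $\Theta\ge0$ for jointly Gaussian $W$, and that $\Theta<0$ for some other $W$.

*Gaussian auxiliaries.* Let a bar denote conditional expectation given $W$. The inequality $-\log(1-x)\ge x$ gives
$$I(W;X)\ge\tfrac12\mathbb E|\bar X|^2,\qquad I(W;X|Y,Z)\ge I(W;N)\ge\tfrac12\mathbb E|\bar N|^2 .$$
Their sum is at least $\frac14\mathbb E|\bar X-\bar N|^2=\frac1{16}\mathbb E|\bar Y+\bar Z|^2$.

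Next, consider the convex function
$$f(C)=-\tfrac12\log\det\begin{pmatrix}I&C^\top\\C&I\end{pmatrix}.$$
We have $I(Y;Z)=f(\rho\Omega)$. Adding independent noises restores the conditional covariances of $Y$ and $Z$ to the identity, so data processing gives
$$I(Y;Z|W)\ge f(\rho\Omega-\mathbb E\,\bar Z\bar Y^\top).$$
The gradient of $f$ at $\rho\Omega$ is $\frac{\rho}{1-\rho^2}\Omega=\frac{10}{99}\Omega$. Hence
$$16\,\Theta(W)\ge\mathbb E\Big[|\bar Y|^2+|\bar Z|^2+2\big\langle\bar Z,(I-\tfrac{80}{99}\Omega)\bar Y\big\rangle\Big]\ge0.$$
The last inequality holds because $\|I-t\Omega\|^2=1-t+t^2\le1$ for $t\in[0,1]$.

*A binary auxiliary.* Let $\phi(T)$ be bounded with mean zero, and let $\mathbb P(W=\pm1|T)=(1\pm\epsilon\phi)/2$. Taylor expansion gives $\Theta(W)=\frac12\epsilon^2q(\phi)+O(\epsilon^4)$, where
$$q(\phi)=\|\phi\|_2^2+\|\mathbb E[\phi|X]\|_2^2-\|\mathbb E[\phi|Y]\|_2^2-\|\mathbb E[\phi|Z]\|_2^2 .$$
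The form $q$ is continuous on $L^2$. So it is enough to find one mean-zero $\phi\in L^2$ with $q(\phi)<0$.

Identify $\mathbb R^2$ with $\mathbb C$, and take $\phi=\frac12\mathrm{Re}(Y^2-Z^2)$. All regression noises are circularly symmetric, so the conditional expectation of a complex square is the square of the conditional expectation. Here
$$\begin{aligned}
\mathbb E[Z|Y]&=\rho e^{i\theta}Y,& \mathbb E[Y|X]&=\tfrac12(1+\rho e^{-i\theta})X,\\
\mathbb E[Y|Z]&=\rho e^{-i\theta}Z,& \mathbb E[Z|X]&=\tfrac12(1+\rho e^{i\theta})X .
\end{aligned}$$
It follows that
$$\|\phi\|_2^2=2+\rho^2,\qquad \|\mathbb E[\phi|X]\|_2^2=\tfrac3{16}\rho^2(2+\rho)^2,$$
$$\|\mathbb E[\phi|Y]\|_2^2=\|\mathbb E[\phi|Z]\|_2^2=1+\rho^2+\rho^4.$$
Therefore
$$q(\phi)=\rho^2\Big(\tfrac3{16}(2+\rho)^2-1-2\rho^2\Big)<0.\qquad\blacksquare$$
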